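\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\N}{\mathcal N}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Poincar\'e type inequalities without martingales]
{Noncommutative Poincar\'e type inequalities without martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junge and Zeng used Markov dilations and continuous time martingales to prove
$L_p$ Poincar\'e type inequalities for noncommutative diffusion semigroups of
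positive curvature. We obtain their theorem by telescoping an elementary
inequality for a single symmetric Markov map. The argument gives a constant of
order $\sqrt p$ with the gradient measured in $L_p$, and so proves both of
their estimates at once.
\end{abstract}

\maketitle

\section*{Introduction}

Moment estimates of order $\sqrt p$ are a standard route from positive
curvature to concentration of measure. Junge and Zeng \cite{JZ} opened this
route for semigroups on finite von Neumann algebras. The purpose of this note
is to prove their main theorem using little more than H\"older's inequality.

We begin with the setting. Let $\N$ be a von Neumann algebra with a normal
faithful tracial state $\tau$, and write $L_p=L_p(\N,\tau)$. A \emph{symmetric
Markov map} is a unital completely positive map $T:\N\to\N$ with
$\tau(T(x)y)=\tau(xT(y))$. It extends to a contraction on every $L_p$,
$1\le p\le\infty$. A \emph{standard semigroup} is a pointwise weak* continuous
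semigroup $(T_t)_{t\ge0}$ of such maps. It is strongly continuous on $L_p$ for
$p<\infty$, and $T_t=e^{-tA}$ for a positive self-adjoint operator $A$ on
$L_2$. We write $E$ for the conditional expectation onto the fixed point
algebra. On $L_2$ it is the projection onto $\ker A$.

The gradient form is $2\Ga(x,z)=A(x^*)z+x^*A(z)-A(x^*z)$, and we put
$\Ga(x)=\Ga(x,x)$. As usual the formula is understood weakly:
\begin{equation}\label{grad}
 2\tau\big(y\,\Ga(x)\big)=\tau\big(y(Ax)^*x+yx^*Ax-(Ay)x^*x\big),
 \qquad x,y\in\N\cap\Dom(A).
\end{equation}
The semigroup is \emph{nc-diffusion} if $\Ga$ takes values in $L_1$. In that
case $\Ga$ is defined on $\Dom(A^{1/2})$ by continuous extension, and
\begin{equation}\label{cont}
 \Ga(x)\ge0,\qquad \|\Ga(x,z)\|_1\le\|A^{1/2}x\|_2\,\|A^{1/2}z\|_2 .
\end{equation}
Given $\al,K>0$, an element $x\in\Dom(A^{1/2})$ satisfies the
\emph{$\Ga_2$-condition} if, in the order of $L_1$,
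\begin{equation}\label{ga2}
 \Ga(T_tx)\le Ke^{-2\al t}\,T_t\Ga(x)\qquad\text{for all }t\ge0 .
\end{equation}
For $K=1$ this is the integrated form of the Bakry--\'Emery criterion
$\Ga_2\ge\al\Ga$ \cite{BE}.

\begin{theorem}\label{main}
Let $(T_t)$ be a standard nc-diffusion semigroup, $2\le p<\infty$ and
$x\in L_p\cap\Dom(A^{1/2})$. If $x$ and $x^*$ satisfy \eqref{ga2}, then
\begin{equation}\label{pi}
 \|x-Ex\|_p\le\sqrt{Kp/\al}\;
 \max\big\{\|\Ga(x)^{1/2}\|_p,\ \|\Ga(x^*)^{1/2}\|_p\big\}.
\end{equation}
\end{theorem}

The main theorem of \cite{JZ} (Theorems 0.2 and 3.4 of the arXiv version)
consists of two estimates. One has the constant $C\sqrt{p/\al}$ and $L_\infty$
norms on the right, and the other has the constant $C'p/\sqrt\al$ and $L_p$
norms. Since $\|\cdot\|_p\le\|\cdot\|_\infty$ and $\sqrt p\le p$, both follow
from \eqref{pi}. In Theorem 3.4 there, \eqref{ga2} is displayed for $x$ alone,
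but the proof also applies it to $x^*$ in order to bound the row norm, and we
read the statement accordingly. The distinction disappears if $x=x^*$, or if
\eqref{ga2} is assumed on all of $\Dom(A^{1/2})$ as in Theorem 0.2 there.

Our proof rests on the following inequality, which involves no semigroup. For a
symmetric Markov map $T$ and a self-adjoint $x\in L_p$,
\begin{equation}\label{step}
 \|x\|_p^2-\|Tx\|_p^2\le p\,\|T(x^2)-(Tx)^2\|_{p/2}+p\,\|x-Tx\|_p^2 .
\end{equation}
We take $T=T_h$ and sum along the orbit of $x$. The left side telescopes. The
variance terms on the right add up to at most
$2p\int_0^\infty\|\Ga(T_tx)\|_{p/2}\,dt$. The last terms are squared
increments of a curve in $L_p$. After averaging, this curve is Lipschitz, so
their sum vanishes as $h\to0$.

Let us compare this with the earlier approaches. The proof in \cite{JZ} runs
\[
 \text{Golden--Thompson}\Rightarrow\text{martingale deviation}
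 \Rightarrow\text{BDG}\xRightarrow{\text{dilation}}\text{Poincar\'e}.
\]
It needs Hardy spaces for continuous filtrations and the
Junge--Ricard--Shlyakhtenko dilation with almost uniformly continuous paths.
Path continuity serves to remove the jump term from the martingale
inequalities. In \eqref{step} the corresponding term concerns only the curve
$t\mapsto T_tx$, which is why no dilation is required. We neither use nor
reprove the martingale inequalities of \cite{JZ}.

For group von Neumann algebras, an estimate of the form \eqref{pi} was proved in
\cite{JZ2} by adding a decoupling argument to the martingale method. More
recently, Junge and Wang \cite{JW} derived the estimate of order $p$ from a
spectral gap, using dilations and amalgamated free products. Gao, Junge, Xu and
Zhang \cite{GJXZ} obtained order $p$ from a spectral gap and order $\sqrt p$
from a modified logarithmic Sobolev inequality, using Beckner inequalities and
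a chain rule in a Hilbert bimodule. These last two papers start from hypotheses
on the whole semigroup, and neither hypothesis is known to us to yield the
$\sqrt p$ estimate under \eqref{ga2}.

The closest work is that of Huang and Tropp \cite{HT}. They proved \eqref{pi},
with $p-1$ in place of $p$, for suitably regular matrix-valued functions of a
classical Markov process, when $p=2$ or $p\ge3$. They differentiate the trace
moments along the semigroup and bound the derivative by a chain rule
inequality, which comes from a mean value trace inequality for two noncommuting
matrices. We owe to their paper the idea of following $\|T_tx\|_p$ and closing
the estimate with H\"older's inequality; see also \cite{Sch} for curvature of
commutative nonlocal generators. Working with a single map removes both the
derivative of the moments and the two-matrix inequality. Moreover, both sides
of \eqref{step} are continuous on $L_p$. It is therefore enough to check it for
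$x$ with finite spectrum, where it is a statement about a symmetric matrix with
nonnegative entries, and unbounded elements need no separate treatment. The
passage to that matrix is a classical device from the theory of noncommutative
Dirichlet forms \cite{AHK,DL}.

Section 1 contains the proof of \eqref{step}. In Section 2 we deduce
Theorem \ref{main} and record a deviation inequality and two examples.

\section{An inequality for symmetric Markov maps}

Fix $2\le p<\infty$ and put $f(a)=a|a|^{p-2}$ for $a\in\mathbb R$, with
$|a|^0=1$.

\begin{lemma}\label{scal}
For all real $a$ and $b$,
\[
 (f(a)-f(b))(a-b)\le\frac p2\big(|a|^{p-2}+|b|^{p-2}\big)(a-b)^2 .
\]
\end{lemma}

\begin{proof}
Let $q=p-2$. The left side equals
$(a-b)^2(q+1)\int_0^1|sa+(1-s)b|^q\,ds$. If $q\ge1$, the integral is at most
$(|a|^q+|b|^q)/2$ by convexity. If $q\le1$, the integrand is at most
$s^q|a|^q+(1-s)^q|b|^q$, so the integral is at most $(|a|^q+|b|^q)/(q+1)$.
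The resulting constants $(p-1)/2$ and $1$ are both at most $p/2$.
\end{proof}

\begin{prop}\label{one}
Inequality \eqref{step} holds for every symmetric Markov map $T$ and every
self-adjoint $x\in L_p$.
\end{prop}

\begin{proof}
By continuity and homogeneity we may assume that $\|x\|_p=1$ and
$x=\sum_ia_ie_i$, where the $a_i$ are real and the $e_i$ are finitely many
projections with sum $1$. Put $m_{ij}=\tau(e_iTe_j)$. Since $T$ is symmetric,
positive and unital,
\[
 m_{ij}=m_{ji}\ge0,\qquad \sum_jm_{ij}=\tau(e_i).
\]
We have $\tau(f(x)x)=1$ and $\|f(x)\|_{p/(p-1)}=1$, so H\"older's inequality
gives $\tau(f(x)Tx)\le\|Tx\|_p$. Using $1-r^2\le2(1-r)$, then the symmetry of
$(m_{ij})$ and Lemma \ref{scal}, we obtain
\begin{align*}
 1-\|Tx\|_p^2
 &\le 2\tau\big(f(x)(x-Tx)\big)
  =\sum_{i,j}m_{ij}\,(f(a_i)-f(a_j))(a_i-a_j)\\
 &\le p\sum_{i,j}m_{ij}\,|a_i|^{p-2}(a_i-a_j)^2\\
 &=p\,\tau\big(|x|^{p-2}\,[\,x^2-x(Tx)-(Tx)x+T(x^2)\,]\big).
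\end{align*}
The bracket equals $T(x^2)-(Tx)^2+(x-Tx)^2$. As $|x|^{p-2}$ has norm one in
$L_{p/(p-2)}$, a second use of H\"older's inequality finishes the proof.
\end{proof}

\begin{rem}
For $p\ge3$ the proof gives $p-1$ in place of $p$ in \eqref{step}, and hence in
\eqref{pi}. This is the constant of \cite{HT}. When $T$ is a conditional
expectation, Ricard and Xu \cite{RX} proved the sharper bound
$\|x\|_p^2-\|Tx\|_p^2\le(p-1)\|x-Tx\|_p^2$, which we do not need.
\end{rem}

\section{Poincar\'e type inequalities and applications}

\subsection{Poincar\'e type inequalities}
From now on $(T_t)$ is a standard nc-diffusion semigroup. For $x\in L_2$ and
$h>0$ put
\[
 V_h(x)=T_h(x^*x)-(T_hx)^*(T_hx)\in L_1 .
\]
By the Kadison--Schwarz inequality, $V_h(x)\ge0$. The next identity is the
usual semigroup interpolation of Bakry and \'Emery. We include the proof to
settle the question of domains.

\begin{lemma}\label{var}
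For $x\in\Dom(A^{1/2})$ we have
$V_h(x)=2\int_0^hT_{h-s}\Ga(T_sx)\,ds$ in $L_1$.
\end{lemma}

\begin{proof}
By \eqref{cont}, both sides are continuous in the graph norm of $A^{1/2}$. The
space $\bigcup_{t>0}T_t\N$ is dense in that norm, so we may assume $x\in\N$.
For $y\in\N$ let $F(s)=\tau\big(T_{h-s}(y)(T_sx)^*(T_sx)\big)$. Each of the
three factors is bounded in $\N$, and as an $L_2$-valued function it is
continuous on $[0,h]$ and differentiable on $(0,h)$. The product rule and
\eqref{grad} give $F'(s)=-2\tau\big(T_{h-s}(y)\Ga(T_sx)\big)$. Since
$F(0)-F(h)=\tau(yV_h(x))$ and $T_{h-s}$ is symmetric, the identity follows.
\end{proof}

We come to the central estimate, in which no curvature is assumed. Its
integrand is measurable, because $t\mapsto\Ga(T_tx)$ is continuous in $L_1$ and
$\|\cdot\|_{p/2}$ is lower semicontinuous on $L_1$.

\begin{theorem}\label{int}
Let $2\le p<\infty$ and let $x\in L_p\cap\Dom(A^{1/2})$ be self-adjoint. Then
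\[
 \|x-Ex\|_p^2\le2p\int_0^\infty\|\Ga(T_tx)\|_{p/2}\,dt .
\]
\end{theorem}

\begin{proof}
Denote the integral by $I$. Subtracting $Ex\in\ker A$ from $x$ does not change
$I$, by \eqref{cont}, so we assume $Ex=0$. Lemma \ref{var} and the
contractivity of the semigroup on $L_{p/2}$ give
\begin{equation}\label{loc}
 \|V_h(T_tx)\|_{p/2}\le2\int_t^{t+h}\|\Ga(T_rx)\|_{p/2}\,dr .
\end{equation}

Fix $\eps>0$ and let $u=\frac1\eps\int_0^\eps T_sx\,ds\in L_p$. Since
$\eps(u-T_hu)=\int_0^hT_sx\,ds-\int_\eps^{\eps+h}T_sx\,ds$, we have
\begin{equation}\label{lip}
 \|T_{kh}u-T_{(k+1)h}u\|_p\le\|u-T_hu\|_p\le\frac{2h}{\eps}\|x\|_p,
 \qquad k\ge0 .
\end{equation}
As $V_h$ is a quadratic form with positive values, the continuous function
$z\mapsto\|V_h(z)\|_{p/2}$ is convex on $L_p$. By Jensen's inequality and
\eqref{loc},
\begin{equation}\label{sum}
 \sum_{k\ge0}\|V_h(T_{kh}u)\|_{p/2}
 \le\frac1\eps\int_0^\eps\sum_{k\ge0}\|V_h(T_{kh+s}x)\|_{p/2}\,ds\le2I .
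\end{equation}

Now let $t>0$ and $h=t/n$. Apply \eqref{step} with $T=T_h$ to the elements
$T_{kh}u$, $0\le k<n$, and add. By \eqref{lip} and \eqref{sum},
\[
 \|u\|_p^2-\|T_tu\|_p^2\le2pI+\frac{4pt^2}{n\eps^2}\|x\|_p^2 .
\]
Let $n\to\infty$, then $t\to\infty$, and finally $\eps\to0$. In the last step
$u\to x$ in $L_p$. In the second, $T_tu\to Eu=0$ in $L_p$. Indeed, $T_t\to E$
strongly on $L_2$ by the spectral theorem, and this passes to $L_p$ by
H\"older's inequality for bounded elements and then by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ga2}, $\|\Ga(T_tx)\|_{p/2}\le Ke^{-2\al t}\|\Ga(x)\|_{p/2}$. For
self-adjoint $x$, Theorem \ref{int} therefore gives
$\|x-Ex\|_p^2\le(Kp/\al)\|\Ga(x)\|_{p/2}$, which is \eqref{pi}.

For general $x$, consider $\mathrm{id}\otimes T_t$ on $M_2(\N)$ with the
normalized trace. This is a standard nc-diffusion semigroup, with
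$\Ga(X)_{ij}=\sum_k\Ga(X_{ki},X_{kj})$. In particular,
\[
 X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}\qquad\text{has}\qquad
 \Ga(X)=\begin{pmatrix}\Ga(x^*)&0\\0&\Ga(x)\end{pmatrix},
\]
and $X$ is self-adjoint and satisfies \eqref{ga2}. Since
$\|X-(\mathrm{id}\otimes E)X\|_p=\|x-Ex\|_p$ and
$\|\Ga(X)\|_{p/2}\le\max\{\|\Ga(x)\|_{p/2},\|\Ga(x^*)\|_{p/2}\}$, the
self-adjoint case applied to $X$ proves \eqref{pi}.
\end{proof}

\subsection{Deviation inequalities}
Having $L_p$ norms on the right of \eqref{pi}, we can bound exponential moments
of $x$ by those of $\Ga(x)$. In \cite{JZ} a bound of this kind was available
only for commutative diffusions. We write
$\Prob(|z|\ge t)=\tau(1_{[t,\infty)}(|z|))$.

\begin{cor}
Let $x\in\Dom(A^{1/2})\cap\bigcap_{p<\infty}L_p$ be self-adjoint and satisfy
\eqref{ga2}. Then for $\lambda,t>0$,
\begin{gather*}
 \tau\big(e^{\lambda|x-Ex|}\big)\le2\,\tau\big(e^{2K\lambda^2\Ga(x)/\al}\big),\\
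 \Prob(|x-Ex|\ge t)\le2\exp\Big(-\frac{\al t^2}{8K\|\Ga(x)\|_\infty}\Big).
\end{gather*}
\end{cor}

\begin{proof}
By \eqref{pi}, $\tau((x-Ex)^{2k})\le(2kK/\al)^k\,\tau(\Ga(x)^k)$ for $k\ge1$.
Insert this in the power series of $\cosh$, and use $(2k)!\ge k^kk!$ and
$e^{|a|}\le2\cosh a$. This proves the first inequality. The second follows from
Chebyshev's inequality with $\lambda=\al t/(4K\|\Ga(x)\|_\infty)$.
\end{proof}

\begin{exam}[The Walsh system]
Let $A$ be the number operator on $\{-1,1\}^m$, with coordinates $\omega_j$.
Write $x=x_j'+\omega_jx_j''$, where $x_j'$ and $x_j''$ do not depend on
$\omega_j$. Then $\Ga(x)=\sum_j|x_j''|^2=|\nabla x|^2$ and
$(T_tx)_j''=e^{-t}T_tx_j''$, so \eqref{ga2} holds with $K=\al=1$. Thus
$\|x-\tau(x)\|_p\le\sqrt p\,\|\,|\nabla x|\,\|_p$ for $p\ge 2$, which is an
inequality of Ben Efraim and Lust-Piquard \cite{ELP}.
\end{exam}

\begin{exam}[The Ornstein--Uhlenbeck semigroup]
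For the standard Gaussian measure on $\mathbb R$, the coordinate function $g$
has $\Ga(g)=1$ and $T_tg=e^{-t}g$. So \eqref{ga2} holds with $K=\al=1$, while
$\|g\|_p\sim\sqrt{p/e}$ as $p\to\infty$. Hence the order $\sqrt p$ in
\eqref{pi} is optimal.
\end{exam}

\end{document}
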